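# How many $p$-groups have a long adjoint refinement?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson showed that at least $p^{2n^3/729-O(n^2)}$ groups of order $p^n$ have an exponent-$p$ central series of length 2 whose adjoint refinement has length at least 6. We determine the correct exponent for every length $\ell$. For fixed $\ell$ it is $\frac2{27}n^3-\frac29(\lfloor 2\ell/3\rfloor+1)n^2+O_\ell(n)$. For $\ell=\lambda n$ with $\lambda<1$ fixed, it is $\frac2{27}(n-2\ell/3)^3+O(n^2)$ if $\lambda\le 3/5$, and $\frac16\ell(n-\ell)^2+O(n^2)$ if $\lambda\ge 3/5$.

## 1. Introduction

Groups are counted up to isomorphism. Vector spaces are over $\mathbb F_p$, where $p$ is any prime. In Theorems 1 and 2 and their proofs, no implied constant depends on $p$.

Let $G$ be a finite $p$-group whose exponent-$p$ central series $\eta$ has length 2. This means that $W=\Phi(G)$ is nontrivial, central and elementary abelian. Put $V=G/\Phi(G)$. Commutation gives an alternating bilinear map $b:V\times V\to W$, with adjoint algebra
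$$\operatorname{Adj}(b)=\{(X,Y)\in \operatorname{End}(V)\times \operatorname{End}(V)^{\rm op}: b(uX,v)=b(u,vY)\text{ for all }u,v\}.$$
This algebra acts on $V$ through its first coordinate. Let $J$ be its Jacobson radical, and let $H_i\le G$ be the preimage of $V_i=VJ^i$. Put $W_i=\prod_{j+j'=i}[H_j,H_{j'}]$. Wilson's *lex-least adjoint refinement* of $\eta$ [W1, §4] is the characteristic series
$$G=H_0\ge H_1\ge\dots\ge\Phi(G)\ge W_0\ge W_1\ge\dots\ge 1.$$
Its length, the number of strict inclusions, depends only on $b$. We denote it by $\operatorname{len}(b)$.

Let $N_p(n,\ell)$ be the number of groups of order $p^n$ for which $\eta$ has length 2 and this refinement has length at least $\ell$. The groups giving our lower bounds satisfy $\Phi(G)=W_0$. So the results do not depend on whether a step $\Phi(G)>W_0$ is counted.

### Previous results

Wilson [W1, Theorem 4.9] proved
$$\log_p N_p(n,6)\ge \tfrac{2}{729}n^3-O(n^2).$$
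The total number $\operatorname{gnu}(p^n)$ of groups of order $p^n$ is $p^{(2/27+o(1))n^3}$, by Higman and Sims (see [BNV]). Wilson's groups therefore have logarithmic proportion at least $1/27$. He left open whether the true logarithmic proportion is larger, and whether the actual proportion tends to zero. The second question is raised again in [W2]. Maglione [M] found long iterated refinements for classical unipotent groups. I know of no earlier improvement of Wilson's count, and no upper bound that depends on $\ell$.

The unrestricted count is now known much more precisely. Bläser, Li, Qiao and Rogovskyy [BLQR] proved
$$\log_pN_p(n,2)=\tfrac2{27}n^3-\tfrac49n^2+O(n).$$
Recent preprints of Su–Xia [SX] and Li–Qiao [LQ] show that, for fixed $p$, all but a proportion $p^{-\Omega(n^2)}$ of the groups of order $p^n$ have central elementary abelian Frattini subgroup.

### New results

Define
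$$E(n,\ell)=\begin{cases}\frac2{27}\left(n-\frac{2\ell}3\right)^3,&\ell\le 3n/5,\\[1mm] \frac16\,\ell\,(n-\ell)^2,&\ell\ge 3n/5.\end{cases}$$

**Theorem 1.** *There is an absolute constant $C$ such that, for $2\le \ell\le n-C$,*
$$E(n,\ell)-Cn^2\le\log_pN_p(n,\ell)\le E(n,\ell)+Cn^{5/2}.$$
*If also $\ell\le(1-\varepsilon)n$ for a fixed $\varepsilon>0$, then*
$$\log_pN_p(n,\ell)=E(n,\ell)+O_\varepsilon(n^2).$$
*The lower bound is attained by special $p$-groups, which can be taken of exponent $p$ when $p$ is odd.*

Thus Wilson's $1/27$ becomes $1$, and the logarithmic proportion tends to $1$ exactly when $\ell=o(n)$. Also $E(n,6n/7)=n^3/343>2n^3/729$. So Wilson's theorem remains true with "length at least $6$" replaced by "length at least $6n/7$".

For bounded length we also find the second-order term.

**Theorem 2.** *For fixed $\ell\ge2$ and $n\to\infty$,*
$$\log_pN_p(n,\ell)=\frac2{27}n^3-\frac29\left(\left\lfloor\frac{2\ell}3\right\rfloor+1\right)n^2+O_\ell(n).$$
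*In particular, $\log_pN_p(n,6)=\frac2{27}n^3-\frac{10}9n^2+O(n)$.*

The case $\ell=2$ is the result of [BLQR] quoted above. Theorem 2 also answers the question about actual proportions.

**Corollary 3.** *For fixed $p$ and $\ell\ge2$,*
$$N_p(n,\ell)/\operatorname{gnu}(p^n)=p^{-\frac29(\lfloor2\ell/3\rfloor-1)n^2+O(n)}.$$
*Among all groups of order $p^n$, the proportion whose $\eta$ series has a proper lex-least adjoint refinement is at most $p^{-\Omega(n^2)}$.*

*Proof.* By [SX] or [LQ], the groups whose $\eta$ series does not have length 2 form a proportion at most $p^{-\Omega(n^2)}$. Apply Theorem 2 with lengths $\ell$, $2$ and $3$. ∎

The proofs of Theorems 1 and 2 do not use these recent enumeration results.

### Notation and the standard correspondence

Write $d=\dim V$ and $m=\dim W$, so that $n=d+m$. Let $\operatorname{Alt}(V,W)$ be the space of alternating bilinear maps $V\times V\to W$. The notation $b(U,U')$ denotes a linear span. We call $b$ *onto* if $b(V,V)=W$.

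A *power map* for $b$ is a map $\pi:V\to W$ that is linear if $p$ is odd, and satisfies $\pi(u+v)=\pi(u)+\pi(v)+b(u,v)$ if $p=2$. Each $b$ has exactly $p^{md}$ power maps.

We use Higman's correspondence ([BNV, Chapter 4]; in this form, [SX, Proposition 2.4]). The groups with $\eta$-length 2 and parameters $d,m$ correspond bijectively to the orbits of $\Gamma=\operatorname{GL}(V)\times \operatorname{GL}(W)$ on pairs $(b,\pi)$ whose values together span $W$. Here $b$ is commutation and $\pi$ is the $p$th power map. Note that
$$p^{d^2+m^2-4}\le|\Gamma|\le p^{d^2+m^2}.$$

## 2. What limits the length

Fix $b\in \operatorname{Alt}(V,W)$. Since $b$ is alternating, $(X,Y)^*=(Y,X)$ defines an anti-automorphism of $\operatorname{Adj}(b)$. It preserves $J$, and $b(ua,v)=b(u,va^*)$. Hence
$$b(V_i,V_j)=b(V_{i+j},V)=W_{i+j}.$$

Put $L_j=V_j/V_{j+1}$ and $d_j=\dim L_j$. Call $j$ a *jump* if $W_j\ne W_{j+1}$. For a jump $j$, compose $b$ with a linear functional that vanishes on $W_{j+1}$ but not on $W_j$. This gives an alternating form $\beta_j$ with
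$$\beta_j(ua,v)=\beta_j(u,va^*),\qquad \beta_j(V_j,V)\ne0,\qquad \beta_j(V_i,V_{i'})=0\quad(i+i'>j).$$

The following lemma is a linear version of the familiar fact that two palindromic prefixes of a word force a period.

**Lemma 4.** *Let $k,g\ge1$. Suppose that $d_k=1$ and that $k$ and $k+g$ are jumps.*

*(a) There are $u\in V$, elements $P_1,\dots,P_g\in J$, and a word $Z$ of length $k$ in the $P_i$, such that $uZ\notin V_{k+1}$.*

*(b) We have $g\ne1$.*

*Proof.* Write $\beta=\beta_k$ and $\beta'=\beta_{k+g}$. Let $z$ span $V_k$ modulo $V_{k+1}$, and choose $u$ with $\beta(z,u)\neq0$.

Call $Z\in J^k$ *live* if $VZ\not\subseteq V_{k+1}$. If $vZ\notin V_{k+1}$, then $0\ne\beta(vZ,u)=\beta(v,uZ^*)$, so $uZ^*\notin V_{k+1}$. Applying this twice gives
$$Z\text{ is live}\iff Z^*\text{ is live}\iff uZ\notin V_{k+1}.$$

Call $(P_1,\dots,P_g)$, with all $P_i\in J$, *admissible* if $\beta'(zP_1\cdots P_g,V)\ne0$. An admissible tuple exists because $V_{k+g}=zJ^g+V_{k+g+1}$.

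Suppose that $a_1\cdots a_k$ is live, with all $a_i\in J$, and that $(a_{k+1},\dots,a_{k+g})$ is admissible. Then for some $w\in V$,
$$0\ne\beta'(ua_1\cdots a_{k+g},w)=\beta'\big(ua_1\cdots a_g,\ w(a_{g+1}\cdots a_{k+g})^*\big).$$
Since $\beta'(V_g,V_{k+1})=0$, the product $a_{g+1}\cdots a_{k+g}$ is live. So a live word stays live when we append an admissible tuple and delete the first $g$ letters. A live word exists because $L_k\neq0$. Repeatedly appending one admissible tuple proves (a).

Now suppose that $g=1$, and let $P$ be admissible. Then $P^k$ is live, so for some $w$,
$$0\ne\beta'(uP^{k+1},w)=-\beta'\big(w(P^*)^kP^*,u\big).$$
As $w(P^*)^k\in \mathbb F_pz+V_{k+1}$, the element $P^*$ is also admissible. Hence every word of length $k$ in $P$ and $P^*$ is live.

If $k=2h$, this gives
$$0\ne\beta(uP^h(P^*)^h,u)=\beta(uP^h,uP^h)=0.$$
If $k=2h-1$, use that $P^h(P^*)^{h-1}$ is live and that $\beta'(zP^*,u)\ne0$, as just shown. This gives
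$$0\ne\beta'(uP^h(P^*)^h,u)=\beta'(uP^h,uP^h)=0.$$
Both cases are impossible. ∎

We attach the following parameters to $b$.

- $c$ is the largest index with $V_c\ne0$.
- $x$ is the number of $j\in[1,c]$ with $d_j\ge2$.
- $e=c+x=\sum_{j\ge1}\min(d_j,2)$. In particular $e\le\dim V_1$.
- $k$ is the largest positive index such that $d_k=1$ and both $k$ and $k+2$ are jumps. If there is none, $k=0$.
- $y=e-k$ and $f=d-e$.

**Lemma 5.** *We have*
$$\operatorname{len}(b)\le\begin{cases}\lceil 3e/2\rceil+2&\text{if $b$ is onto},\\ \lceil 3e/2\rceil+3&\text{otherwise},\end{cases}\tag{1}$$
$$\operatorname{len}(b)\le \frac{3e}2-\frac y6+5,\qquad \operatorname{len}(b)\le e+m+1.\tag{2}$$

*Proof.* Let $t$ be the number of jumps in $[1,c]$. There are $c+1$ steps above $\Phi(G)$. So $\operatorname{len}(b)\le c+t+2$ if $b$ is onto, and $\operatorname{len}(b)\le c+t+3$ in general. Also $\operatorname{len}(b)\le c+1+m$, which gives the second bound in (2).

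If $j\in[1,c]$ is a jump, then by Lemma 4(b) either $d_j\ge2$ or $j+1$ is not a jump. Exactly $c+1-t$ indices in $[1,c+1]$ are not jumps. Hence $t\le x+c+1-t$, so $t\le\lceil e/2\rceil$. As $c\le e$, this proves (1).

Now consider the jumps $j\ge1$ with $d_j=1$. No two differ by 1, and no two that exceed $k$ differ by 2. Therefore
$$t\le x+\frac{k+1}2+\frac{c-k+2}3.$$
Since $y=c-k+x$, we get $c+t\le \frac32k+\frac43y+2=\frac32e-\frac16y+2$. ∎

## 3. Counting tools

**Lemma 6.** *Let $R_2,D_1,D_2$ be pairwise disjoint subsets of a basis of $V$, and let $R_1\subseteq R_2$. Let $\mathcal S\le \operatorname{Alt}(V,W)$ be a subspace in which $b(R_i,V)=0$ implies $b(D_i,V)=0$, for $i=1,2$. Then*
$$\dim\mathcal S\le m\left(\binom{d-|D_1|-|D_2|}2+|R_1||D_1|+|R_2||D_2|\right).$$

*Proof.* Suppose that $b\in\mathcal S$ vanishes on $R_1\times D_1$, on $R_2\times D_2$, and on all pairs of basis vectors outside $D_1\cup D_2$. Then, in turn, $b(R_1,V)$, $b(D_1,V)$, $b(R_2,V)$ and $b(D_2,V)$ vanish. So $b=0$. ∎

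For an endomorphism $X$, put $\rho(X)=\min_{\lambda\in\mathbb F_p}\operatorname{rank}(X-\lambda)$. If $X$ is nilpotent, then $\rho(X)=\operatorname{rank}X$. At most $p^{1+2rd}$ endomorphisms of $V$ have $\rho\le r$.

**Lemma 7.** *Let $X\in \operatorname{End}(V)$.*

*(a) For some $s\ge\rho(X)/4$ there are vectors $u_i$ such that $u_1,\dots,u_s,u_1X,\dots,u_sX$ are linearly independent.*

*(b) Let $d\ge4$. Let $\mathcal S\le \operatorname{Alt}(V,W)$ be a subspace in which $b(u,V)=0$ implies $b(uX,V)=0$, for every $u$. Then $\operatorname{codim}\mathcal S\ge\rho(X)md/32$.*

*Proof.* (a) Take $s$ maximal. Let $U$ be the span of the $2s$ vectors, and let $U'$ be a complement. By maximality, $uX\in U+\mathbb F_pu$ for all $u\in U'$. So the induced map $U'\to V/U\cong U'$ is a scalar $\lambda$. Then $U'(X-\lambda)\subseteq U$, and $\operatorname{rank}(X-\lambda)\le4s$.

(b) Apply Lemma 6 with $R_1=R_2=\{u_i\}$, $D_1=\{u_iX\}$ and $D_2=\varnothing$. Since $s\le d/2$,
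$$\operatorname{codim}\mathcal S\ge m\left(\binom d2-\binom{d-s}2-s^2\right)=ms\left(d-\frac{3s+1}2\right)\ge \frac{msd}8.\qquad∎$$

**Lemma 8.** *Let $d\ge4$, $m\ge320$ and $r\ge1$, and choose $b\in \operatorname{Alt}(V,W)$ uniformly. The probability that $\operatorname{Adj}(b)$ contains a pair $(X,Y)$ with $\max(\rho(X),\rho(Y))\ge r$ is at most $2p^{-rmd/64}$.*

*If also $\binom d2\ge m+2$, then with probability at least $1/2$ the map $b$ is onto and $\operatorname{Adj}(b)=\mathbb F_p\cdot1$.*

*Proof.* Using $*$, we may assume that $\rho(Y)\le\rho(X)=r'\ge r$. There are at most $p^{2+4r'd}\le p^{r'md/64}$ such pairs. By Lemma 7(b), each lies in $\operatorname{Adj}(b)$ with probability at most $p^{-r'md/32}$. Summing over $r'$ gives the first claim.

The probability that $b$ is not onto is at most $p^{m-\binom d2}\le1/4$. If $b\neq0$, a pair of scalars $(\lambda,\mu)$ is adjoint only when $\lambda=\mu$. So the second claim follows from the first with $r=1$. ∎

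## 4. The lower bounds

We construct many maps that attain (1). Each is the sum of a fixed map $b_1$ and a generic map $b_0$. For odd $e$, the map $b_1$ is commutation in the Heisenberg group over a truncated polynomial ring, a case of an example in [W1]. On its own it has layers of dimension 2. Adding $b_0$ makes every nonzero layer below the top one-dimensional.

**Proposition 9.** *Let $e\ge0$ and $f\ge4$ be integers, and put $h=\lceil e/2\rceil$ and $d=e+f$. Suppose that*
$$320\le m-h\le\binom f2-2.$$
*Then at least $\frac12p^{m\binom f2}$ maps $b\in \operatorname{Alt}(V,W)$ are onto, have $\operatorname{len}(b)=\lceil3e/2\rceil+2$, and are nondegenerate if $e$ is odd.*

*Proof.* **Construction.** Give $V$ a basis $v_0,\dots,v_e,z_1,\dots,z_{f-1}$. Choose linearly independent $w_j\in W$ for the $h$ odd integers $j\in[1,e]$, and put $w_j=0$ for all other $j$. Set $U_0=V$, and for $i\ge1$ set
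$$U_i=\langle v_j:j\ge i\rangle,\qquad T_i=\langle w_j:j\ge i\rangle.$$

Define $b_1(v_i,v_j)=(-1)^iw_{i+j}$, and let every $z_i$ lie in the radical of $b_1$. This map is alternating, also when $p=2$.

Let $b_0\in \operatorname{Alt}(V/U_1,W)$ be any map whose reduction $\bar b\in \operatorname{Alt}(V/U_1,W/T_1)$ is onto and has $\operatorname{Adj}(\bar b)=\mathbb F_p\cdot1$. By Lemma 8 there are at least $\frac12p^{m\binom f2}$ choices. The map $\bar b$ is nondegenerate, since a nonzero map $X'$ into its radical would give an adjoint pair $(X',0)$.

Put $b=b_0+b_1$ and $A=\operatorname{Adj}(b)$. Then $b(U_i,V)=T_i$ for $i\ge1$, and $b$ is onto. We will show that $VJ^i=U_i$ for all $i$.

**The algebra $A$ preserves every $U_i$.** We first claim that
$$U_i=\{u\in V: b(u,V)\subseteq T_i\}\quad\text{for $i=1$ and for even $i$ with $2\le i\le e+1$}.\tag{3}$$
For $i=1$ this is the nondegeneracy of $\bar b$. For even $i$, take $u\in U_1\setminus U_i$, and let $v_j$, with $j<i$, be the first basis vector occurring in $u$. If $j$ is odd, then $w_j$ occurs in $b(u,v_0)$. If $j$ is even, then $j+1<i$ and $w_{j+1}\ne0$ occurs in $b(u,v_1)$. In both cases $b(u,V)\not\subseteq T_i$. This proves (3).

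Since $b(ua,V)\subseteq b(u,V)$ for $a\in A$, the subspaces in (3) are $A$-invariant. In particular, each $a\in A$ induces an element of $\operatorname{Adj}(\bar b)$. So $a=\lambda+a_0$, where $\lambda$ is a scalar and both $Va_0$ and $Va_0^*$ lie in $U_1$. For odd $i\le e$,
$$b(U_ia_0,V)\subseteq b(U_i,U_1)\subseteq T_{i+1},$$
and therefore $U_ia_0\subseteq U_{i+1}$ by (3). Thus $A$ preserves every $U_i$.

**The radical series.** The algebra $A$ acts by scalars on each $U_i/U_{i+1}$. So $J$ acts on each as zero, and $VJ^i\subseteq U_i$.

Conversely, consider the elements $a\in A$ such that both $a$ and $a^*$ map each $U_i$ into $U_{i+1}$. They form a nilpotent ideal, so they lie in $J$. Define $X$ by $v_iX=v_{i+1}$ for $i<e$, and $v_eX=z_iX=0$. Then $b(uX,v)=-b(u,vX)$, so $(X,-X)$ belongs to this ideal. Hence $VJ^i\supseteq VX^i=U_i$.

It follows that $V_i=U_i$, that $W_0=W$, and that $W_i=T_i$ for $i\ge1$. The length is $(e+1)+1+h=\lceil3e/2\rceil+2$. If $e$ is odd, then (3) with $i=e+1$ shows that $b$ is nondegenerate. ∎

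Multiply by the number of power maps and divide by $|\Gamma|$. These maps then give at least
$$\tfrac12\,p^{\,m\binom f2+md-d^2-m^2}\tag{4}$$
groups. For odd $e$ the groups are special. For odd $p$, taking $\pi=0$ gives groups of exponent $p$, and the same bound holds without the term $md$.

**Lower bound in Theorem 2.** The least integer $e$ with $\lceil3e/2\rceil+2\ge\ell$ is
$$\kappa=\lfloor2\ell/3\rfloor-1.$$
Take $e=\kappa$, $d=\lfloor2n/3\rfloor$ and $m=n-d$. Proposition 9 applies for large $n$. The exponent in (4) is $\frac2{27}n^3-\frac29(\kappa+2)n^2+O_\ell(n)$, as required.

**Lower bound in Theorem 1.** Define
$$(m_0,f_0)=\begin{cases}\left(\frac13(n-\frac{2\ell}3),\ \frac23(n-\frac{2\ell}3)\right),&\ell\le3n/5,\\[1mm] (\ell/3,\ n-\ell),&\ell\ge3n/5.\end{cases}$$
In both cases
$$E(n,\ell)=\tfrac12m_0f_0^2,\quad m_0+f_0=n-\tfrac{2\ell}3,\quad 0\le m_0-\tfrac\ell3\le \tfrac{f_0}2,\quad f_0\ge\tfrac23(n-\ell),\quad m_0\ge \tfrac n5.\tag{5}$$

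Let $e$ be the least odd integer with $e\ge 2\ell/3$. Put $f=\lfloor f_0\rfloor-324$ and $m=n-e-f$. Then
$$320\le m-\lceil e/2\rceil\le f_0/2+325.$$
So Proposition 9 applies once $n-\ell$ exceeds an absolute constant, and it gives length at least $\ell$. Since $m=m_0+O(1)$ and $f=f_0+O(1)$, the exponent in (4) is $E(n,\ell)+O(n^2)$, with or without the term $md$. ∎

## 5. The upper bounds in Theorem 1

We describe $b$ by giving a few elements of $J$ and a few vectors, and then count the maps compatible with these data. Each $a\in J$ induces maps $L_{j-1}\to L_j$, and their images together span $L_j$. So for every nonzero functional $\varphi$ on $L_j$, with $j\ge1$, a uniform $a\in J$ satisfies
$$\Pr[\varphi(L_{j-1}a)=0]\le1/p.\tag{6}$$

**Proposition 10.** *The number of $b\in \operatorname{Alt}(V,W)$ with a given parameter $e$ is at most $p^{mf^2/2+O(n^{5/2})}$.*

*Proof.* Fix such a map $b$. Call $j\in[1,c]$ *wide* if $d_j>\sqrt n$. Choose $q=O(\sqrt n)$ with $np^{\sqrt n-q}<1$. By (6) and a union bound, there are $a_1,\dots,a_q\in J$ such that
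$$L_j=L_{j-1}a_1+\dots+L_{j-1}a_q$$
for every $j\in[1,c]$ that is not wide.

Cut $[0,c]$ into intervals, starting a new interval at each wide index. There are at most $\sqrt n+1$ intervals. Let $[i,i']$ be one of them. For $j\in[i,i']$, the space $L_j$ is spanned by *monomials*, meaning elements of $L_i$ multiplied by words of length $j-i$ in $a_1,\dots,a_q$.

We claim that for each $j\in[i,i']$ there are at most two monomials in $L_j$ which generate, under $a_1,\dots,a_q$, at least $\min(d_{j'},2)$ dimensions of every $L_{j'}$ with $j\le j'\le i'$. For $j=i'$ this is clear. Given such monomials in $L_{j+1}$, delete their last letters. Extract a basis from the resulting monomials in $L_j$, and extend it to $\min(d_j,2)$ independent monomials. This proves the claim by downward induction.

For each interval $[i,i']$, lift to $V_i$ the elements obtained for $j=i$. Together these lifts form a set $R$ of $O(\sqrt n)$ vectors. Under $a_1,\dots,a_q$, the set $R$ generates a subspace $U$ of dimension at least $e$.

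There are $p^{O(n^{5/2})}$ choices for $R$ and the $q$ pairs of endomorphisms. Fix one choice. The maps having these pairs as adjoints form a vector space. Any such map with $b(R,V)=0$ has $b(U,V)=0$, and so comes from $\operatorname{Alt}(V/U,W)$. Hence the space has dimension at most
$$|R|dm+m\binom{d-e}2\le \tfrac12mf^2+O(n^{5/2}).\qquad∎$$

When $y$ is small, Lemma 4(a) lets us use only boundedly many elements of $J$.

**Proposition 11.** *Fix an integer $q\ge2$ and a number $K>0$. The number of $b\in \operatorname{Alt}(V,W)$ with given parameters $e,k$ satisfying $y\le K\sqrt n$ is at most*
$$p^{\,m(f+2^{2-q}y)^2/2+O_{q,K}(n^2)}.$$

*Proof.* Fix such a map $b$. By Lemma 4(a) with $g=2$, there are $P_1,P_2\in J$ and vectors $u_j\in V_j\setminus V_{j+1}$, for $0\le j\le k$, such that $u_j\in\{u_{j-1}P_1,u_{j-1}P_2\}$ for $j\geq1$. If $k=0$, take any $u_0\notin V_1$ and $P_1=P_2=0$. Write $\bar u_j$ for the class of $u_j$ in $L_j$.

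Put $y_j=\min(d_j,2)-1$ for $1\le j\le k$, and $y_j=\min(d_j,2)$ for $k<j\le c$. Then $\sum_j y_j=y$.

Choose $a_1,\dots,a_q\in J$ independently and uniformly. Call $j\in[1,c]$ *good* if $\sum_iL_{j-1}a_i$ has dimension at least $\min(d_j,2)$. Apply (6) to the nonzero functionals on a fixed quotient of $L_j$ of dimension $\min(d_j,2)$. This shows that $j$ fails to be good with probability at most $p^{2-q}\le2^{2-q}$. So we can fix the $a_i$ such that
$$y':=\sum_{j\text{ good}}y_j\ge(1-2^{2-q})y.$$

Now select independent elements in the layers $L_j$ as follows.

1. Select $\bar u_0,\dots,\bar u_k$.
2. For each good $j$, select $y_j$ further elements of the form $\bar va_i$ with $\bar v\in L_{j-1}$, keeping the selection independent. Call each such $\bar v$ a *parent*.
3. Add parents to the selection, keeping it independent, until every parent lies in the span of the selected elements of its layer. At most $y$ parents are added.

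Lift the selected elements to $V$ in increasing order of $j$. Lift $\bar u_j$ to $u_j$, and lift the elements of step 3 arbitrarily. Lift an element $\bar va_i$ of step 2 to $va_i$, where $v$ is the lift of $\bar v$ in the span of the lifts already chosen for $L_{j-1}$. The lifts are linearly independent. Extend them to a basis of $V$.

Let $R_1=\{u_0\}$ and $D_1=\{u_1,\dots,u_k\}$. Let $D_2$ consist of the $y'$ lifts from step 2. Let $R_2$ consist of $u_0$ and the lifts from step 3. For $i=1,2$, the set $D_i$ lies in the subspace generated by $R_i$ under $P_1,P_2,a_1,\dots,a_q$.

Lemma 6 therefore applies to the space of all maps having these $q+2$ pairs as adjoints. Its dimension is at most
$$m\left(\binom{d-k-y'}2+k+(y+1)y\right)\le \tfrac12m(f+2^{2-q}y)^2+O_K(n^2),$$
where we used $d-k-y'=f+y-y'$. Finally, there are $p^{O_q(n^2)}$ choices for the $q+2$ pairs. ∎

**Proof of the upper bounds in Theorem 1.** There are at most $(n+1)^3$ choices for $(d,e,k)$, and each $b$ has $p^{O(n^2)}$ power maps. So it suffices to count the maps $b$ with $\operatorname{len}(b)\ge\ell$ and fixed parameters. Write $E=E(n,\ell)$. By (2),
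$$m+f\le n-\frac{2\ell}3-\frac y9+4,\qquad f\le n-\ell+4.$$

Put $\theta=f_0/(2m_0)$. Then $\theta=\min\{1,\,3(n-\ell)/(2\ell)\}$, and $f_0=n-\ell$ whenever $\theta<1$. Add the two inequalities with weights $\theta$ and $1-\theta$, and use (5). This gives
$$\theta m+f\le\frac32f_0-\frac{\theta y}9+4.\tag{7}$$

Let $g,\Delta\ge0$ be real. The arithmetic–geometric mean inequality, applied to $\theta m$, $g/2$ and $g/2$, shows that
$$\theta m+g\le\tfrac32f_0-\Delta\quad\Longrightarrow\quad \tfrac12mg^2\le E\left(1-\frac{2\Delta}{3f_0}\right)^3\le E-\tfrac13\Delta m_0f_0.\tag{8}$$
Take $\Delta=0$ and $g=f+\theta y/9-4$. Then (7) and (8) give
$$\tfrac12m(f+\theta y/9)^2\le E+O(n^2).\tag{9}$$
If this $g$ is negative, (9) is trivial. Proposition 10 and (9) give the upper bound $E+O(n^{5/2})$.

Now suppose that $\ell\le(1-\varepsilon)n$. Then $\theta\ge\varepsilon$, and $m_0f_0\ge2\varepsilon n^2/15$ by (5). Let $K$ be large in terms of $\varepsilon$.

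If $y>K\sqrt n$, apply (8) with $g=f$ and $\Delta=\theta y/9-4$. This gives
$$\tfrac12mf^2\le E-\frac{2\varepsilon}{45}\left(\frac{\varepsilon K}9-4\right)n^{5/2}.$$
For large $K$ the saving exceeds the error term in Proposition 10, so there are at most $p^E$ such maps.

If $y\le K\sqrt n$, choose $q$ with $2^{2-q}\le\varepsilon/9$. Proposition 11 and (9) show that there are at most $p^{E+O_\varepsilon(n^2)}$ such maps. ∎

## 6. The upper bound in Theorem 2

Fix $\ell$, let $n$ be large, and recall that $\kappa=\lfloor2\ell/3\rfloor-1$. Implied constants may depend on $\ell$. Writing $d=2n/3+z$, we have
$$\tfrac12md^2=\tfrac2{27}n^3-\tfrac12z^2(n+z)\le\tfrac2{27}n^3-\tfrac16nz^2.\tag{10}$$
There are $p^{m\binom d2+md}$ pairs $(b,\pi)$. By (10), the values of $d$ outside $[n/2,3n/4]$ contribute at most $p^{2n^3/27-\Omega(n^3)}$ groups. So assume that $n/2\le d\le3n/4$, and let $b\in \operatorname{Alt}(V,W)$ be uniform.

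**Step 1.** We show that, for each fixed $j\ge0$,
$$\Pr[\dim VJ\ge j]\le p^{-jmd+O_j(n)}.\tag{11}$$
We may assume $j\ge1$. By Lemma 8, the probability that some element of $J$ has rank at least $64j$ on $V$ is at most $2p^{-jmd}$.

Suppose there is no such element, and that $\dim VJ\ge j$. Choose independent vectors $u_1a_1,\dots,u_ja_j$ with $a_i\in J$, and let $U$ be their span. The subspace $\bigcap_i\ker a_i^*$ has codimension at most $64j^2$ and is $b$-orthogonal to $U$. So there is a subspace $U'$ of codimension $64j^2+j$ with $U\cap U'=0$ and $b(U,U')=0$.

There are $p^{O_j(n)}$ possible pairs $(U,U')$. For each of them, the probability that $b(U,U')=0$ is $p^{-mj(d-64j^2-j)}$. This proves (11).

**Step 2.** Let $\sigma=\Pr[\operatorname{len}(b)\ge\ell]$. We claim that
$$\sigma\le p^{-\kappa md+O(n)}+p^{-d^2/2-(\kappa-1)md+O(n)}.\tag{12}$$
This is trivial if $\kappa=0$, so let $\kappa\ge1$.

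Suppose that $\operatorname{len}(b)\ge\ell$. By (1), either $\dim VJ\ge\kappa$, or $b$ is not onto and $\dim VJ\ge\kappa-1$. The first case is covered by (11). In the second case, $b$ takes values in one of fewer than $p^m$ hyperplanes $W'$ of $W$. For each $W'$ this has probability $p^{-\binom d2}$. Conditionally on it, $b$ is uniform in $\operatorname{Alt}(V,W')$, and the proof of (11) applies with $m-1$ in place of $m$. This proves (12).

**Step 3.** We pass to orbits by Burnside's lemma. As in [BLQR], we separate the elements of $\Gamma$ that are close to scalars from the rest.

Put $r=200(\kappa+1)$. Only $p^{O(n)}$ elements $(X,Z)\in\Gamma$ have both $\rho(X)<r$ and $\rho(Z)<r$. For any other element, consider the space $\mathcal S$ of maps that it fixes, namely those with $b(uX,vX)=b(u,v)Z$.

- If $\rho(X)\ge r$, then Lemma 7(b) gives $\operatorname{codim}\mathcal S\ge rmd/32$.
- If $\rho(Z)\ge r$, apply Lemma 7(a) to the transpose of $Z$. We obtain $s\ge r/4$ functionals $\mu_i$ on $W$ that are independent together with the functionals $\mu_i':w\mapsto\mu_i(wZ)$. For $b\in\mathcal S$, the form $\mu_i\circ b$ determines $\mu_i'\circ b$. So $\operatorname{codim}\mathcal S\ge\frac r4\binom d2$.

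In both cases $\operatorname{codim}\mathcal S\ge rn^2/200=(\kappa+1)n^2$. Hence the number of orbits on pairs $(b,\pi)$ with $\operatorname{len}(b)\ge\ell$ is at most
$$p^{m\binom d2+md}\left(\sigma\,p^{-d^2-m^2+O(n)}+p^{-(\kappa+1)n^2}\right).$$

By (10), the second term has exponent at most $\frac2{27}n^3+\frac18n^2-(\kappa+1)n^2$. This is less than $\frac2{27}n^3-\frac29(\kappa+2)n^2$.

By (12), the first term is at most a sum of two terms $p^{md^2/2+Q(d,m)+O(n)}$, where $Q$ is one of
$$\tfrac12md-d^2-m^2-\kappa md,\qquad \tfrac12md-\tfrac32d^2-m^2-(\kappa-1)md.$$
Both forms equal $-\frac29(\kappa+2)n^2+O(n|z|)$. Since $-\frac16nz^2+O(n|z|)\le O(n)$, inequality (10) bounds each exponent by
$$\tfrac2{27}n^3-\tfrac29(\kappa+2)n^2+O(n).$$
Summing over $d$, and using $\kappa+2=\lfloor2\ell/3\rfloor+1$, completes the proof. ∎
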